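\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\new\newcommand{\Sp}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\vi}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ovl}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}

\title{\sc Failure of finite time extinction for a damped Schr\"odinger equation, and the sharp threshold on the sphere}
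\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Schr\"odinger equation with a sublinear damping on a compact manifold. Its smooth enough solutions are known to vanish in finite time in dimension at most three. We show that this property may fail: on the sphere $\Sp^N$, a generic $H^s$-solution never vanishes if $s<\frac{N-1}4$. A similar result holds in a Euclidean ball. For an explicit range of powers, we prove that the threshold $\frac{N-1}4$ is sharp, and we find the optimal decay exponent below it.
\end{abstract}

\tableofcontents

\section{Introduction and outline of the method}

We are concerned with the damped Schr\"odinger equation
\begin{equation}\label{nls}
\vi u_t+\Delta u+a|u|^{m-1}u=0\ \text{ in }(0,\infty)\times M,\qquad u(0)=u_0,
\end{equation}
where $0<m<1$, $\Im(a)>0$, and $M$ is a compact Riemannian manifold of dimension $N$, or a bounded domain with the Dirichlet condition. If the Laplacian is removed, every solution vanishes in finite time. The question is whether the same is true for \eqref{nls}.

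Carles and Gallo \cite{CG} studied this problem on a compact manifold, for $a\in\vi(0,\infty)$. They constructed solutions in every dimension, and obtained extinction for $H^1$ data if $N=1$ and for $H^2$ data if $N\le3$. Carles and Ozawa \cite{CO} added other nonlinearities and a harmonic confinement, for $N\le2$. B\'egout and D\'iaz \cite{BD1,BD2,BD3} treated open subsets of $\R^N$, and B\'egout \cite{B} the whole space, with $a$ in the cone
\[
C(m)=\big\{z\in\C;\ \Im(z)>0\text{ and }2\sqrt m\,\Im(z)\ge(1-m)|\Re(z)|\big\}.
\]
All these works combine the mass identity with a Gagliardo--Nirenberg inequality. For a solution bounded in $H^s$, this gives extinction if $s>\frac N2$, and only a decay estimate otherwise. The restriction on the dimension disappears in the presence of diffusion \cite{BD4}. For \eqref{nls}, we know of no earlier example of a solution which does not vanish, and it has remained undecided whether some restriction is really needed.

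We prove that it is, and that it depends on the geometry. On $\Sp^N$, generic solutions do not vanish below the exponent $\frac{N-1}4$ (Theorem~\ref{thmno}). Above it, all solutions vanish, provided that $m\ge\frac13$ and $m>\frac{N-3}{N+1}$ (Theorem~\ref{thmsphere}). Here is the heuristic reason. A Gaussian beam of frequency $K$ and of $L^2$-norm $K^{-s}$ occupies a volume $K^{-\frac{N-1}2}$, so its amplitude is $K^{\frac{N-1}4-s}$. It does not disperse, and the damping needs a time of order $(\text{amplitude})^{1-m}$ to absorb it. These times are unbounded exactly when $s<\frac{N-1}4$.

Our starting point is the idea of \cite{B}. The cone condition makes the flow a contraction in $L^2$. If, moreover, $a$ can be rotated clockwise without leaving $C(m)$, then $\Delta u$ and $|u|^{m-1}u$ can be estimated separately. We use the rotation in two ways. The first one, as in \cite{B}, gives an $H^2$ bound, and hence a control of the high frequencies. The second one is integrated in time, and bounds the damping term in $L^2((0,\infty)\times M)$ by the initial energy (Theorem~\ref{thmest}). We may then regard $u$ as a solution of the linear equation with a source term.

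With $L^2$ bounds on the source, Duhamel's formula compares $u$ with a free wave only during a time of order $K^{-1}$. This leads to the exponent $\frac N4$. To reach $\frac{N-1}4$, one has to see that a wave packet spreads along its great circle, which takes many revolutions. For this we use that $\|u\|_{L^{m+1}}\big\||u|^m\big\|_{L^{(m+1)/m}}$ is precisely the rate of dissipation of the mass. We test the equation with a multiplier acting on the time variable alone, supported near the eigenvalues $k(k+N-1)$. Its norm is controlled by the arithmetic of these numbers. This forces $u$ to stay close to the linear flow on a much longer time scale (Lemma~\ref{lemhigh}).

The linear tools are classical. They are the estimates of Sogge \cite{S} for spherical harmonics, the short time Strichartz estimates of Burq, G\'erard and Tzvetkov \cite{BGT}, and the divisor bound and modulation decomposition used by Bourgain \cite{Bo}. For free waves on the sphere, spectral and arithmetic arguments were combined in \cite{BGT}, and the sharp space-time estimates are due to Huang and Sogge \cite{HS}. The exponent $\frac{N-1}4$ also governs the $L^1$ lower bound for eigenfunctions of Sogge and Zelditch \cite{SZ}.

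Let us fix some notation. A \emph{closed manifold} is smooth, compact, connected and without boundary. We set
\[
g(z)=|z|^{m-1}z\quad(g(0)=0),\qquad p=m+1,\qquad p'=\frac pm,\qquad\delta=\frac1p-\frac12=\frac{1-m}{2p}.
\]
We write $\|\cdot\|_q$ for the norm of $L^q(M)$, and $\langle f,h\rangle=\int_Mf\ovl h$. With $\T=\R/2\pi\Z$, $\LL^q$ stands for $L^q(\T\times M)$. The space $H^s$ is the domain of $(-\Delta)^{s/2}$, and $P_K$ is the spectral projection of $\sqrt{-\Delta}$ on $[0,K]$. Finally, $X\lesssim Y$ means $X\le CY$, where $C$ may depend on $M$, $a$, $m$ and on the exponents which appear.

Section~\ref{secsol} states the a priori estimates and Section~\ref{secres} the main results. The former are proved in Section~\ref{secest}. Section~\ref{secno} contains the proof of non-extinction, and Section~\ref{secext} those of extinction and time decay.

\section{Solutions and a priori estimates}\label{secsol}

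We work under the condition on the coefficient introduced in \cite{B}.

\begin{assum}\label{ass}
We have $0<m<1$ and $a\in C(m)$. If $\Re(a)\ge0$, then $2\sqrt m\,\Im(a)>(1-m)\Re(a)$.
\end{assum}

It follows that there exists $\kappa>0$ such that
\begin{equation}\label{kappa}
a+\kappa\in C(m).
\end{equation}
Up to a positive factor, $a+\kappa$ is obtained from $a$ by a clockwise rotation. The next statement is essentially known \cite{CG,BD1}.

\begin{thm}[\textbf{Existence and uniqueness}]\label{thmexi}
Let $0<m<1$ and $a\in C(m)$. Let $M$ be a closed manifold or a ball of $\R^N$. For any $u_0\in H^2$, problem \eqref{nls} has a unique solution $u\in L^\infty((0,\infty);H^2)\cap W^{1,\infty}((0,\infty);L^2)$. It satisfies, for any $t\ge0$,
\begin{gather}
\|\Delta u(t)+ag(u(t))\|_2\le\|\Delta u_0+ag(u_0)\|_2,\label{ut}\\
\|u(t)\|_2^2+2\Im(a)\int_0^t\|u(t')\|_p^p\,\d t'=\|u_0\|_2^2.\label{mass}
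\end{gather}
The maps $u_0\mapsto u(t)$ extend to a semigroup $(S(t))_{t\ge0}$ on $L^2$, with $S(t)0=0$ and
\begin{equation}\label{contr}
\|S(t)u_0-S(t)v_0\|_2\le\|u_0-v_0\|_2.
\end{equation}
\end{thm}

\begin{defi}
For $u_0\in L^2$, \emph{the solution} of \eqref{nls} is $u(t)=S(t)u_0$. It \emph{vanishes in finite time} if $u(T_\star)=0$ for some $T_\star\ge0$, in which case $u(t)=0$ for all $t\ge T_\star$.
\end{defi}

\begin{thm}[\textbf{A priori estimates}]\label{thmest}
Let Assumption~$\ref{ass}$ hold, let $M$ be a closed manifold and let $u$ be the solution of \eqref{nls}.
\begin{enumerate}[$1)$]
\item If $u_0\in H^2$, then $\|\nabla u(t)\|_2\le\|\nabla u_0\|_2$ for any $t\ge0$, and
\begin{equation}\label{gL2}
\int_0^\infty\|g(u(t))\|_2^2\,\d t\lesssim\|\nabla u_0\|_2^2+\|u_0\|_p^p.
\end{equation}
\item If $u_0\in H^s$ with $0<s\le2$, then for any $t\ge0$ and $K\ge1$,
\begin{equation}\label{tail}
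\|u(t)-P_Ku(t)\|_2\lesssim\big(\|u_0\|_{H^s}+\|u_0\|_2^m\big)K^{-s}.
\end{equation}
\end{enumerate}
\end{thm}

\section{Non-extinction, extinction and time decay}\label{secres}

For $0\le s<\rho$, we set
\[
\gamma(s,\rho)=\frac s{(1-m)(\rho-s)},\qquad\text{and}\qquad\gamma(\rho,\rho)=\infty.
\]

\begin{thm}[\textbf{Solutions which never vanish}]\label{thmno}
Let $0<m<1$, $a\in C(m)$ and $N\ge2$. Consider one of the following cases.
\begin{enumerate}[$1)$]
\item $M=\Sp^N$ and $\rho=\frac{N-1}4$.
\item $M$ is the unit ball of $\R^N$ and $\rho=\frac{3N-2}{12}$.
\end{enumerate}
Let $0\le s<\rho$. There is a dense $G_\delta$ subset of $H^s$ such that, for any $u_0$ in this set, the solution does not vanish in finite time. More precisely,
\begin{equation}\label{low}
\limsup_{t\to\infty}\,t^\gamma\|u(t)\|_2=\infty\quad\text{for every }\gamma>\gamma(s,\rho).
\end{equation}
\end{thm}

\begin{thm}[\textbf{Sharpness on the sphere}]\label{thmsphere}
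Let Assumption~$\ref{ass}$ hold, and let $M=\Sp^N$ with $N\ge2$ and $\rho=\frac{N-1}4$. Suppose that
\begin{equation}\label{mN}
m\ge\frac13\qquad\text{and}\qquad m>\frac{N-3}{N+1}.
\end{equation}
Let $u_0\in H^s$ with $0<s\le2$.
\begin{enumerate}[$a)$]
\item If $s>\rho$, the solution vanishes in finite time.
\item If $s\le\rho$, then $\lim_{t\to\infty}t^\gamma\|u(t)\|_2=0$ for every $\gamma<\gamma(s,\rho)$.
\end{enumerate}
\end{thm}

Without \eqref{mN}, and in any geometry, we lose at most a quarter of a derivative.

\begin{thm}[\textbf{General closed manifolds}]\label{thmgen}
Let Assumption~$\ref{ass}$ hold and let $M$ be a closed manifold. Then, for $u_0\in H^s$ with $0<s\le2$, conclusions $a)$ and $b)$ of Theorem~$\ref{thmsphere}$ hold with $\rho=\frac N4$.
\end{thm}

For the two classes of data considered in \cite{CG}, these theorems immediately give the following.

\begin{cor}
Let Assumption~$\ref{ass}$ hold with $m>\frac59$, and let $M=\Sp^N$.
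\begin{enumerate}[$1)$]
\item All solutions with $H^1$ data vanish in finite time if $N\le4$. Generic ones do not if $N\ge6$.
\item All solutions with $H^2$ data vanish in finite time if $N\le8$. Generic ones do not if $N\ge10$.
\end{enumerate}
\end{cor}

\begin{rmk}
In the ball, extinction fails in $L^2$ for $N\ge2$, in $H^1_0$ for $N\ge5$, and in $H^2\cap H^1_0$ for $N\ge9$. So the extinction theorems of \cite{BD1,BD2,BD3} cannot be extended to all dimensions, even for a smooth convex domain.
\end{rmk}

\begin{rmk}
The algebraic decay given by the energy method \cite{B,BD3} has exponent $\gamma(s,\frac N2)$. On the sphere, under \eqref{mN} and for $0<s\le2$, $s<\frac{N-1}4$, Theorems~\ref{thmno} and \ref{thmsphere} show that the optimal exponent is $\frac{4s}{(1-m)(N-1-4s)}$.
\end{rmk}

\begin{rmk}
We leave two cases open on the sphere. The first is $s=\frac{N-1}4$, where under \eqref{mN} we only obtain a decay faster than any power. The second is $\frac{N-1}4\le s\le\frac N4$ when \eqref{mN} fails.
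\end{rmk}

\section{Proofs of the a priori estimates}\label{secest}

Let $\Sigma=\{z\in\C;\ 2\sqrt m\,|\Im(z)|\le(1-m)\Re(z)\}$, which is a closed convex cone. We shall use that, for all $z_1,z_2\in\C$,
\begin{equation}\label{LP}
|g(z_1)-g(z_2)|\lesssim|z_1-z_2|^m\qquad\text{and}\qquad\big(g(z_1)-g(z_2)\big)\ovl{(z_1-z_2)}\in\Sigma.
\end{equation}
The first property is elementary. The second one is the inequality of Liskevich and Perelmuter \cite[Lemma~2.2]{LP}. We also note that
\begin{equation}\label{dual}
\Re(-\vi cz)=\Im(c)\Re(z)+\Re(c)\Im(z)\ge0\quad\text{for }c\in C(m),\ z\in\Sigma.
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{thmexi}]
Since $M$ has finite measure, \eqref{LP} and \eqref{dual} show that $-\vi ag$ is continuous and monotone on the whole of $L^2$. The operator $-\vi\Delta$ is skew-adjoint. Hence their sum, with domain $H^2$, is maximal monotone \cite[Proposition~2.4 and Corollaire~2.7]{Br}. Existence, uniqueness, \eqref{ut} and \eqref{contr} follow from \cite[Th\'eor\`eme~3.1]{Br}. The bound in $H^2$ comes from \eqref{ut} and $\|g(u)\|_2\lesssim\|u\|_2^m$. Multiplying \eqref{nls} by $\ovl u$ and taking the imaginary part gives \eqref{mass}.
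\end{proof}

The following lemma is the counterpart on a manifold of the rotation estimate of \cite{B}.

\begin{lem}\label{lemrot}
Let Assumption~$\ref{ass}$ hold and let $M$ be a closed manifold. For $u\in H^2$, set $\zeta(u)=\langle g(u),\Delta u\rangle$. Then $\Re(\vi c\,\zeta(u))\ge0$ for any $c\in C(m)$, and
\begin{equation}\label{sep}
\|\Delta u\|_2\lesssim\|\Delta u+ag(u)\|_2.
\end{equation}
\end{lem}

\begin{proof}
The heat kernel $h_t$ is nonnegative, symmetric and of integral one. Therefore,
\[
\langle g(u),u-e^{t\Delta}u\rangle=\frac12\iint h_t(x,y)\big(g(u(x))-g(u(y))\big)\ovl{(u(x)-u(y))}\,\d x\,\d y\in\Sigma.
\]
Dividing by $t$ and letting $t\to0$, we get $-\zeta(u)\in\Sigma$. The first claim follows from \eqref{dual}. Now let $b=1+\kappa/a$, so that $\Im(b)<0$ and $ab\in C(m)$ by \eqref{kappa}. Then
\[
\Re\big(\vi b\langle\Delta u+ag(u),\Delta u\rangle\big)=|\Im(b)|\,\|\Delta u\|_2^2+\Re(\vi ab\,\zeta(u))\ge|\Im(b)|\,\|\Delta u\|_2^2,
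\]
which gives \eqref{sep}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmest}]
1) The functional $\|\cdot\|_p^p$ is of class $C^1$ on $L^2$, and $u$ is Lipschitz in $L^2$ and bounded in $H^2$. So $\|u\|_p^p$ and $\|\nabla u\|_2^2$ are Lipschitz in time. Since $u_t=\vi\Delta u+\vi ag(u)$, we have almost everywhere
\[
\frac12\frac{\d}{\d t}\|\nabla u\|_2^2=-\Re(\vi a\,\zeta(u)),\qquad
\frac1p\frac{\d}{\d t}\|u\|_p^p=-\Re(\vi\,\zeta(u))-\Im(a)\|g(u)\|_2^2.
\]
The first derivative is nonpositive by Lemma~\ref{lemrot}. Adding $\kappa$ times the second one replaces $a$ with $a+\kappa$:
\[
\frac{\d}{\d t}\Big(\frac12\|\nabla u\|_2^2+\frac\kappa p\|u\|_p^p\Big)+\kappa\,\Im(a)\|g(u)\|_2^2=-\Re\big(\vi(a+\kappa)\zeta(u)\big)\le0.
\]
An integration in time yields \eqref{gL2}.

2) We use the standard argument of nonlinear interpolation \cite{T}. Let $\tilde u(t)=S(t)P_Ku_0$. By \eqref{contr}, $\|u(t)-\tilde u(t)\|_2\lesssim K^{-s}\|u_0\|_{H^s}$. By \eqref{sep} and \eqref{ut},
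\[
\|\tilde u(t)-P_K\tilde u(t)\|_2\le K^{-2}\|\Delta\tilde u(t)\|_2\lesssim K^{-2}\big(K^{2-s}\|u_0\|_{H^s}+\|u_0\|_2^m\big).
\]
These two bounds give \eqref{tail}.
\end{proof}

\section{Proof of the non-extinction theorem}\label{secno}

In this section, $\ell=\frac2{2-m}$, so that $\frac1\ell-\frac12=\frac{1-m}2$. We first show that a concentrated eigenfunction survives for a long time, whatever the solution to which it is added.

\begin{lem}\label{lemsurv}
Let $-\Delta e=\lambda e$ with $\|e\|_2=1$. There is $c=c(a,m)>0$ such that, for any $u_0\in L^2$ and $\eps>0$,
\[
\|S(t)(u_0+\eps e)-S(t)u_0\|_2\ge\frac\eps2\quad\text{whenever }0\le t\le c\,\eps^{1-m}\|e\|_\ell^{-1}.
\]
\end{lem}

\begin{proof}
By \eqref{contr} we may assume that $u_0\in H^2$. Let $u(t)=S(t)u_0$ and $z(t)=S(t)(u_0+\eps e)-u(t)$. Then $\|z(t)\|_2\le\eps$. By \eqref{LP} and H\"older's inequality,
\[
\Big|\frac{\d}{\d t}\big(e^{\vi\lambda t}\langle z,e\rangle\big)\Big|=|a|\,|\langle g(u+z)-g(u),e\rangle|\lesssim\|z\|_2^m\|e\|_\ell\le\eps^m\|e\|_\ell.
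\]
Since $\langle z(0),e\rangle=\eps$, the result follows.
\end{proof}

The eigenfunctions we need are the classical Gaussian beams and whispering gallery modes.

\begin{lem}\label{lemeig}
Let $M$ and $\rho$ be as in Theorem~$\ref{thmno}$. There are eigenfunctions $e_k$, $k\ge2$, with $\|e_k\|_2=1$, such that $\|e_k\|_{H^s}\lesssim k^s$ for any $s\ge0$ and $\|e_k\|_\ell\lesssim k^{-\rho(1-m)}$.
\end{lem}

\begin{proof}
On $\Sp^n$, $n\ge1$, let $Y_k$ be the spherical harmonic $(x_1+\vi x_2)^k$, normalized in $L^2$. Its eigenvalue is $k(k+n-1)$. For $n\ge2$, the integral $\int_{\Sp^n}|x_1+\vi x_2|^j$ is a constant multiple of the Beta function $B(\frac j2+1,\frac{n-1}2)$. It is therefore comparable to $j^{-\frac{n-1}2}$ for $j\ge1$, and this is obvious for $n=1$. Hence
\begin{equation}\label{beam}
\|Y_k\|_{L^\ell(\Sp^n)}\lesssim k^{-\frac{n-1}4(1-m)}.
\end{equation}
This proves the lemma on the sphere.

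In the ball, we take $n=N-1$ and $e_k(x)=f_k(|x|)Y_k(x/|x|)$. Here $f_k$ minimizes
\[
\int_0^1\big(|f'(y)|^2+\nu_ky^{-2}|f(y)|^2\big)\,\d\omega,\qquad\nu_k=k(k+N-2),\quad\d\omega=y^{N-1}\d y,
\]
under the constraints $f(1)=0$ and $\int|f|^2\d\omega=1$. The minimum is the eigenvalue of $e_k$. A test function supported in $(1-k^{-2/3},1)$ shows that it is at most $\nu_k+Ck^{4/3}$. Since $y^{-2}\ge1+(1-y)$, we deduce that $\int W|f_k|^2\d\omega\lesssim1$, where $W=1+k^{2/3}(1-y)$. By H\"older's inequality, and because $\frac1{1-m}>1$,
\[
\|f_k\|_{L^\ell(\d\omega)}\le\Big(\int W|f_k|^2\d\omega\Big)^{\frac12}\Big(\int W^{-\frac1{1-m}}\d\omega\Big)^{\frac{1-m}2}\lesssim k^{-\frac{1-m}3}.
\]
We conclude with \eqref{beam}, since $\frac{N-2}4+\frac13=\frac{3N-2}{12}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmno}]
For a rational $\gamma>\gamma(s,\rho)$ and an integer $n\ge1$, let
\[
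E_{\gamma,n}=\big\{u_0\in H^s;\ \|S(t)u_0\|_2\le nt^{-\gamma}\text{ for all }t\ge1\big\}.
\]
This set is closed, by \eqref{contr}. Suppose that it has an interior point $u_0$. For some $\eta>0$, it then contains $u_0+\eta k^{-s}e_k$ for all $k$. Lemmas~\ref{lemsurv} and \ref{lemeig} apply at the times $t_k=c'k^{(1-m)(\rho-s)}$, where $c'>0$ does not depend on $k$. As $t_k\to\infty$, we obtain for large $k$,
\[
\tfrac12\eta k^{-s}\le2nt_k^{-\gamma}.
\]
This is impossible, because $\gamma(1-m)(\rho-s)>s$. So each $E_{\gamma,n}$ is nowhere dense. By Baire's theorem, the complement of their union is a dense $G_\delta$ set, and \eqref{low} holds on it.
\end{proof}

\section{Proofs of the extinction and time decay theorems}\label{secext}

From now on, $M$ is a closed manifold, and we fix
\[
\theta=\frac1{N+2},\qquad\frac1r=\frac12+\theta\delta,\qquad\text{so that}\quad\|\cdot\|_{L^r}\le\|\cdot\|_{L^p}^\theta\|\cdot\|_{L^2}^{1-\theta}.
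\]
Note that $\theta\delta\le\frac1{N+2}$. We rely on two known estimates.

The first one is due to Burq, G\'erard and Tzvetkov \cite[Section~2]{BGT}. If $q=\frac{2(N+2)}N$ and $R\ge1$, then $\|e^{\vi t\Delta}P_Rf\|_{L^q((0,1/R)\times M)}\lesssim\|f\|_2$. Interpolating with the trivial $L^2$ bound, we get
\begin{equation}\label{BGT}
\|e^{\vi t\Delta}P_Rf\|_{L^{r'}((0,1/R)\times M)}\lesssim R^{\frac{N\theta\delta}2-\frac1{r'}}\|f\|_2.
\end{equation}
The second one is due to Sogge \cite{S}. On $\Sp^N$, let $\Pi_k$ be the projection on the eigenspace of $\lambda_k=k(k+N-1)$. Then $\|\Pi_kf\|_2\lesssim k^{\frac{N-1}2(\frac1q-\frac12)}\|f\|_q$ for $k\ge1$ and $0\le\frac1q-\frac12\le\frac1{N+1}$. In particular,
\begin{equation}\label{Sogge}
\|\Pi_kf\|_2\lesssim k^{\theta\sigma}\|f\|_r,\qquad\text{where }\sigma=\frac{N-1}2\,\delta.
\end{equation}

The next two lemmas are linear. In both of them,
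\[
w\in L^2(\T;H^2)\cap H^1(\T;L^2)\qquad\text{and}\qquad G=\vi w_t+\Delta w.
\]

\begin{lem}\label{lemlow}
If $\|w(t)\|_2\le1$ for all $t$, then for any $R\ge1$,
\[
\|P_Rw\|_{\LL^2}^2\lesssim\big(R^{\frac{N\delta}2}\|w\|_{\LL^p}\big)^\theta+R^{-1}\|G\|_{\LL^2}.
\]
\end{lem}

\begin{proof}
Fix $t$, let $I_t=(t,t+\frac1R)$, and let $f=P_Rf$ with $\|f\|_2=1$. By Duhamel's formula, for any $t'\in I_t$,
\[
|\langle w(t),f\rangle|\le|\langle w(t'),e^{\vi(t'-t)\Delta}f\rangle|+\int_{I_t}\|G\|_2.
\]
We average over $t'$, apply \eqref{BGT} and take the supremum over $f$. This gives
\[
\|P_Rw(t)\|_2\lesssim R^{\frac{N\theta\delta}2+\frac1r}\|w\|_{L^r(I_t\times M)}+\int_{I_t}\|G\|_2.
\]
Integrating over $t\in\T$, we find by H\"older's inequality and Fubini's theorem that
\[
\int_\T\|P_Rw(t)\|_2\,\d t\lesssim R^{\frac{N\theta\delta}2}\|w\|_{\LL^r}+R^{-1}\|G\|_{\LL^2}.
\]
It remains to use $\|P_Rw(t)\|_2\le1$ and $\|w\|_{\LL^r}\lesssim\|w\|_{\LL^p}^\theta$.
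\end{proof}

The following lemma is the main step. The part $G_1$ of the source will be the damping, and the product $\|w\|_{\LL^p}\|G_1\|_{\LL^{p'}}$ will be bounded by the dissipated mass.

\begin{lem}\label{lemhigh}
Let $M=\Sp^N$ with $N\ge2$, and let $\frac43\le p<2$. Assume that $G=G_1+G_2$ with $G_1\in\LL^{p'}$ and $G_2\in\LL^2$. Let $R\ge1$ be an integer, $1\le L\le R$ and $\eta>0$. Then
\begin{align*}
\sum_{R\le k<2R}\|\Pi_kw\|_{\LL^2}^2\lesssim{}&R^\eta\big(LR^{2\sigma}\|w\|_{\LL^p}^2\big)^\theta\|w\|_{\LL^2}^{2-2\theta}+\frac{R^\eta}{\sqrt L}\|w\|_{\LL^p}\|G_1\|_{\LL^{p'}}\\
&+\frac1L\|w\|_{\LL^2}\|G_2\|_{\LL^2}+\frac1{LR}\|G\|_{\LL^2}^2.
\end{align*}
\end{lem}

\begin{proof}
We expand $w=\sum_{n\in\Z}w_n(x)e^{-\vi nt}$, and likewise $G$, $G_1$ and $G_2$. Then
\begin{equation}\label{four}
\Pi_jG_n=(n-\lambda_j)\Pi_jw_n\qquad(n\in\Z,\ j\ge0).
\end{equation}
We have to estimate the sum of $\|\Pi_kw_n\|_2^2$ over $n\in\Z$ and $k\in\mathcal K=\Z\cap[R,2R)$. For $1\le J\le R$, let
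\[
\mathcal N_J=\{n\in\Z;\ |n-\lambda_k|<J\text{ for some }k\in\mathcal K\},\qquad Q_J(x)=\Big(\sum_{n\in\mathcal N_J}|w_n(x)|^2\Big)^{\frac12}.
\]
If $k\in\mathcal K$ and $j\neq k$, then $|\lambda_k-\lambda_j|\ge2k+N-2\ge2R$. Hence each $n\in\mathcal N_R$ is associated with a unique $k=k(n)$, and
\begin{equation}\label{gap}
|n-\lambda_j|>R\quad\text{for all }j\neq k(n).
\end{equation}

\textbf{Step 1: The time frequencies near the spectrum.} We claim that
\begin{equation}\label{QJ}
\|Q_J\|_p\lesssim J^{\frac12}R^\eta\|w\|_{\LL^p}.
\end{equation}
Let $h(t)=\sum_{k\in\mathcal K}c_ke^{-\vi\lambda_kt}$. For $d\neq0$, the equation $\lambda_k-\lambda_j=(k-j)(k+j+N-1)=d$ has $O(R^\eta)$ solutions in $\mathcal K^2$, by the divisor bound. The mean value of $|h|^2$ is $\sum|c_k|^2$. Applying Parseval's identity to $|h|^2$ and the Cauchy--Schwarz inequality to each nonzero frequency, we get $\|h\|_{L^4(\T)}^4\lesssim R^\eta(\sum|c_k|^2)^2$. By duality, for each $d\in\Z$ and almost every $x$,
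\[
\sum_{k\in\mathcal K}|w_{\lambda_k+d}(x)|^2\lesssim R^\eta\|w(\cdot,x)\|_{L^{4/3}(\T)}^2\lesssim R^\eta\|w(\cdot,x)\|_{L^p(\T)}^2.
\]
We sum over $|d|<J$, take the square root and then the $L^p$-norm in $x$. This proves \eqref{QJ}.

\textbf{Step 2: The terms with $|n-\lambda_k|<L$.} By \eqref{Sogge}, and Minkowski's inequality (recall that $r\le2$),
\[
\sum_{n\in\mathcal N_L}\|\Pi_{k(n)}w_n\|_2^2\lesssim R^{2\theta\sigma}\sum_{n\in\mathcal N_L}\|w_n\|_r^2\le R^{2\theta\sigma}\|Q_L\|_r^2\le R^{2\theta\sigma}\|Q_L\|_p^{2\theta}\|Q_L\|_2^{2-2\theta}.
\]
By \eqref{QJ}, $2\theta\le1$ and $\|Q_L\|_2\lesssim\|w\|_{\LL^2}$, this is bounded by the first term in the statement.

\textbf{Step 3: The terms with $L\le|n-\lambda_k|<R$.} Let $L\le J<R$ and $J'=\min\{2J,R\}$. Let $n\in\mathcal N_{J'}\setminus\mathcal N_J$ and $k=k(n)$. By \eqref{four},
\[
\langle G_n,w_n\rangle=(n-\lambda_k)\|\Pi_kw_n\|_2^2+\sum_{j\neq k}\frac{\|\Pi_jG_n\|_2^2}{n-\lambda_j}.
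\]
With \eqref{gap}, we deduce that
\[
J\|\Pi_kw_n\|_2^2\le|\langle G_{1,n},w_n\rangle|+|\langle G_{2,n},w_n\rangle|+R^{-1}\|G_n\|_2^2.
\]
We sum over $n$. For the first term, we use the Cauchy--Schwarz and Bessel inequalities at each fixed $x$, and then $p'\ge2$ and \eqref{QJ}:
\[
\sum_{n\in\mathcal N_{J'}}|\langle G_{1,n},w_n\rangle|\lesssim\int_M\|G_1(\cdot,x)\|_{L^2(\T)}Q_{J'}(x)\,\d x\lesssim J^{\frac12}R^\eta\|G_1\|_{\LL^{p'}}\|w\|_{\LL^p}.
\]
It follows that
\[
\sum_{n\in\mathcal N_{J'}\setminus\mathcal N_J}\|\Pi_{k(n)}w_n\|_2^2\lesssim\frac{R^\eta}{\sqrt J}\|w\|_{\LL^p}\|G_1\|_{\LL^{p'}}+\frac1J\|w\|_{\LL^2}\|G_2\|_{\LL^2}+\frac1{JR}\|G\|_{\LL^2}^2.
\]
Summing over $J=L,2L,4L,\ldots$, we obtain the last three terms in the statement.

\textbf{Step 4: The terms with $|n-\lambda_k|\ge R$.} By \eqref{four}, their sum is at most $CR^{-2}\|G\|_{\LL^2}^2$. Since $L\le R$, the lemma is proved.
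\end{proof}

We now bound the time needed to halve the norm of a datum with bounded frequencies.

\begin{prop}\label{prophalf}
Let $M$, $a$, $m$ and $\rho$ be as in Theorem~$\ref{thmsphere}$ or as in Theorem~$\ref{thmgen}$. There exists $\vartheta\in(0,1)$ with the following property. Let $\eta>0$, $K\ge1$ and $\eps\ge K^{-2}$. If $\vphi=P_K\vphi$, $\|\vphi\|_2\le\eps$ and $\|S(T)\vphi\|_2\ge\frac\eps2$, then
\begin{equation}\label{half}
T\lesssim K^\eta\max\{\beta,\beta^\vartheta\},\qquad\text{where }\beta=(\eps K^\rho)^{1-m}.
\end{equation}
\end{prop}

\begin{proof}
Let $T>0$, and set
\[
\mu=\eps^{m-1},\qquad\tau=\min\{T,1\},\qquad Y=\big(\mu\max\{T,1\}\big)^{\frac1p},\qquad Z=YK^{-2\rho\delta}.
\]
Since $2p\delta=1-m$, we have $Z^p=\max\{T,1\}/\beta$. We shall prove that, for some $c\in(0,1)$ depending only on $N$ and $m$, and for every $\eta>0$,
\begin{equation}\label{goal}
\tau^2\lesssim K^\eta Z^{-c}.
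\end{equation}
This gives $T\lesssim K^{\eta p/c}\beta$ if $T\ge1$, and $T\lesssim K^{\eta/2}\beta^{c/2p}$ if $T<1$. As $\eta$ is arbitrary, \eqref{half} follows. Estimate \eqref{goal} is obvious if $Z<1$, so we assume that $Z\ge1$. Then $Y\ge Z\ge1$.

\textbf{Step 1: Normalization.} The function $v(t)=\eps^{-1}S(t)\vphi$ solves $\vi v_t+\Delta v=-a\mu g(v)$. By \eqref{mass} and Theorem~\ref{thmest}, on $[0,T]$ we have $\frac12\le\|v\|_2\le1$ and $\|\nabla v\|_2\le K$. Hence $\|P_{4K}v\|_2^2\ge\frac14-\frac1{16}$. Again by \eqref{mass}, $\mu\int_0^T\|v\|_p^p\lesssim1$. So there is an interval $I\subset[0,T]$ of length $\tau$ such that $\int_I\|v\|_p^p\lesssim Y^{-p}$.

Choose $\chi\in C^\infty_c(I)$ with $0\le\chi\le1$, $|\chi'|\lesssim\tau^{-1}$, and $\chi=1$ on half of $I$. We view $w=\chi v$ as a function on $\T\times M$. Then $G=G_1+G_2$, with $G_1=-a\mu\chi g(v)$ and $G_2=\vi\chi'v$. We have $\|w(t)\|_2\le1$ and
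\begin{equation}\label{bounds}
\|P_{4K}w\|_{\LL^2}^2\gtrsim\tau,\qquad\|w\|_{\LL^p}\lesssim Y^{-1},\qquad\|G_1\|_{\LL^{p'}}\lesssim\mu Y^{-m}\le Y,\qquad\|G_2\|_{\LL^2}\lesssim\tau^{-\frac12}.
\end{equation}

\textbf{Step 2: The case of a general manifold.} Here $2\rho\delta=\frac{N\delta}2$. By \eqref{gL2} and $\eps\ge K^{-2}$,
\[
\|G_1\|_{\LL^2}^2\lesssim\eps^{-2}\big(\|\nabla\vphi\|_2^2+\|\vphi\|_p^p\big)\lesssim K^2+\mu\lesssim K^2.
\]
We apply Lemma~\ref{lemlow} with $R=4KZ^{1/(N\delta)}$, and obtain
\[
\tau\lesssim Z^{-\frac\theta2}+\tau^{-\frac12}Z^{-\frac1{N\delta}}.
\]
Since $\tau\le1$, this implies \eqref{goal}.

\textbf{Step 3: The sphere, low frequencies.} Now $2\rho\delta=\sigma$, so $Z=YK^{-\sigma}$. Condition \eqref{mN} means that $p\ge\frac43$ and $\sigma<\frac12$. In particular, $\delta\le\frac14$ and $\frac{N\delta}2=\sigma+\frac\delta2<\frac58$. By \eqref{bounds}, $\|G\|_{\LL^2}\lesssim\tau^{-1/2}Y$. Lemma~\ref{lemlow} with $R_1=Y^{3/2}$ then gives
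\begin{equation}\label{lowfreq}
\|P_{R_1}w\|_{\LL^2}^2\lesssim Y^{-\frac\theta{16}}+\tau^{-\frac12}Y^{-\frac12}\lesssim\tau^{-1}Z^{-\frac\theta{16}}.
\end{equation}

\textbf{Step 4: The sphere, high frequencies.} We have $k\le\sqrt{\lambda_k}\le\sqrt Nk$. So the indices $k$ such that $R_1<\sqrt{\lambda_k}\le4K$, if there are any, lie in $O(\log2K)$ blocks $[R,2R)$, where $R$ is a power of $2$ and $Y^{3/2}\lesssim R\le4K$. For such a block, set
\[
\alpha=\frac{1-2\sigma}4\in\Big(0,\frac14\Big),\qquad X=4Y^2R^{-2\sigma},\qquad L=\min\{R,X^{1-\alpha}\}.
\]
From $R\le4K$ and $2\sigma<1$, we get $X\ge Z^2\ge1$. Thus $1\le L\le R$. Moreover $X\le4Y^2\lesssim R^{4/3}$, that is, $R\gtrsim X^{3/4}$. Therefore,
\[
LR^{2\sigma}Y^{-2}\le4X^{-\alpha},\qquad L\gtrsim X^{\frac34},\qquad
\frac{Y^2}{LR}\le\frac{Y^2}{R^2}+X^\alpha R^{-4\alpha}\lesssim Y^{-1}+X^{-2\alpha}.
\]
Inserting these inequalities and \eqref{bounds} in Lemma~\ref{lemhigh}, we find
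\[
\sum_{R\le k<2R}\|\Pi_kw\|_{\LL^2}^2\lesssim K^{\frac\eta2}\big(X^{-\alpha\theta}+X^{-\frac38}\big)+\tau^{-\frac12}X^{-\frac34}+\tau^{-1}\big(Y^{-1}+X^{-2\alpha}\big)\lesssim K^{\frac\eta2}\tau^{-1}Z^{-2\alpha\theta}.
\]
We sum over the blocks, add \eqref{lowfreq}, and compare with the lower bound in \eqref{bounds}. This yields \eqref{goal} with $c=\min\{2\alpha\theta,\frac\theta{16}\}$.
\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{thmsphere} and \ref{thmgen}]
In this proof, the constants may depend on $u_0$. Let $\eps_0=\max\{1,\|u_0\|_2\}$, and set
\[
\eps_n=\big(\tfrac34\big)^n\eps_0,\qquad K_n=\big(\tfrac43\big)^{\frac ns}K_0,\qquad\beta_n=(\eps_nK_n^\rho)^{1-m}.
\]
By \eqref{tail}, we may choose $K_0\ge1$ so that $\|u(t)-P_{K_n}u(t)\|_2\le\frac14\eps_n$ for all $t\ge0$ and $n\ge0$. Since $s\le2$, we also have $\eps_nK_n^2\ge1$. Let $\eta>0$. Define $t_0=0$ and $t_{n+1}=t_n+T_n$, where
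\[
T_n=CK_n^\eta\max\{\beta_n,\beta_n^\vartheta\}
\]
and $C$ is larger than the constant in \eqref{half}.

We show by induction that $\|u(t_n)\|_2\le\eps_n$. This holds for $n=0$. If it holds for some $n$, Proposition~\ref{prophalf} applied to $\vphi=P_{K_n}u(t_n)$ gives $\|S(T_n)\vphi\|_2<\frac12\eps_n$. Then, by \eqref{contr},
\[
\|u(t_{n+1})\|_2\le\|S(T_n)\vphi\|_2+\|u(t_n)-\vphi\|_2\le\tfrac34\eps_n=\eps_{n+1}.
\]
Observe now that $\beta_n=\beta_0(\frac43)^{n(1-m)(\rho-s)/s}$.

If $s>\rho$ and $\eta$ is small enough, $(T_n)$ decays geometrically. So $T_\star=\lim t_n$ is finite, and $u(T_\star)=0$.

If $s\le\rho$, then $t_n\lesssim(\frac43)^{n/\gamma}$, where $\frac1\gamma=\frac1{\gamma(s,\rho)}+\frac\eta s$. Since $\|u(t)\|_2$ is nonincreasing, we infer that $\|u(t)\|_2\lesssim t^{-\gamma}$ for $t\ge1$. As $\eta>0$ is arbitrary, conclusion $b)$ follows.
\end{proof}

\end{document}
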